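\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pbb}{\mathbb{P}^{\mathrm{bb}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}

\title{A short disproof of the bunkbed conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gladkov, Pak and Zimin showed that the \emph{bunkbed conjecture} fails for a
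planar graph with three transversal vertices.  We give a short self-contained
proof of their theorem.  Inserting five long paths into their graph reduces the
problem to one covariance estimate and a series--parallel reduction of a triangle.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{bunkbed conjecture} was posed by Kasteleyn in 1985, see
\cite[Remark~5]{BK}, and was refuted in 2024 by Gladkov, Pak and
Zimin~\cite{GPZ}, who built on a hypergraph example of Hollom~\cite{Hol}.
Here we reach the same conclusion with no hypergraph percolation and almost
no computation.

Let $G=(V,E)$ be a finite graph, and let $T\subseteq V$ be a set of
\emph{transversal} vertices.  Place a copy $G'$ above $G$, and join each
$t\in T$ to its copy $t'$ by an edge called a \emph{post}.  In \emph{bunkbed
percolation} $\Pbb_p$, the posts are always open, while the edges of the two
\emph{levels} $G$ and $G'$ are open independently with probability~$p$.
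We write $x\lra y$ when an open path joins $x$ to~$y$.

\begin{conj}[bunkbed conjecture]
The inequality $\Pbb_p[u\lra v]\ge \Pbb_p[u\lra v']$ holds for every connected
$G$, every $T\subseteq V$, all $u,v\in V$ and all $0<p<1$.
\end{conj}

There are positive results for two transversal vertices \cite[\S6.3]{Lohr},
for complete graphs~\cite{HL}, and for a fixed graph as
$p\uparrow 1$~\cite{HKN}.  In general, however, we have the following.

\begin{thm}\label{t:main}
For every $0<p<1$, there exist a simple connected planar graph $G=(V,E)$,
a set $T\subset V$ with $|T|=3$, and vertices $u,v\in V$, such that
\[
\Pbb_p[u\lra v] \,<\, \Pbb_p[u\lra v'].
\]
For $p=\frac12$, one can take $|V|=2344$ and $|E|=2556$.  One can also take
$|V|=7222$ and $|E|=14442$.
\end{thm}

With $p=\frac12$ and the last pair of numbers, this is
\cite[Theorem~1.2]{GPZ}.  The original proof has three parts.  Hollom's
example, which has six hyperedges, is verified by enumeration.  It is then
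shown to survive a perturbation, by a switching argument which treats the $25$
joint states of a hyperedge and its copy.  Finally, each hyperedge is replaced
by a fan, whose connection probabilities are found by solving recurrences.

We keep the fans of~\cite{GPZ} and arrange them in Hollom's pattern, but we
join consecutive fans by \emph{long paths} rather than glue them together.
To leading order, each of these paths is open on exactly one level.  The two
levels then collapse into one, and the probability gap becomes the expansion of
a product of six binomials, see~\eqref{e:expand}.  The mirror argument of
Linusson \cite[Lemma~2.3]{Lin}, in its simplest form, is the only switching
that remains.  The sign of the gap turns out to be $(-1)^3$, with one factor
for each parallel reduction in a small series--parallel network.  No result
from the literature is assumed.

The graph is defined in Section~\ref{s:not}, and the reduction to one level is
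carried out in Section~\ref{s:one}.  We deduce the theorem in
Section~\ref{s:dis} from an estimate proved in Section~\ref{s:fan}, and close
with remarks in Section~\ref{s:fin}.

\section{Notation and construction}\label{s:not}

Fix $0<p<1$ and integers $n\ge2$, $m\ge1$.  Let $q:=1-p$, $\ve:=p^m$ and
$[6]:=\{1,\ldots,6\}$.

A \emph{fan} consists of a path $y_1,\ldots,y_n$, called the \emph{rim}, and an
\emph{apex} $t$ joined to each $y_k$ by a \emph{spoke}.  For $p$-percolation on
a single fan, define
\[
X:=\one[y_1\lra t], \qquad Y:=\one[y_n\lra t], \qquad
\ka:=\E[XY]-\E[X]\,\E[Y],
\]
\[
r:=\P[\,y_1\lra y_n \text{ and } y_1\nleftrightarrow t\,]=p^{n-1}q^n.
\]
The last equality holds because the rim must be open and all spokes closed.

Let $T:=\{a,b,c\}$ and
\[
(t_1,\ldots,t_6):=(a,b,c,a,c,b).
\]
Take fans $F_1,\ldots,F_6$ with disjoint rims, where $F_i$ has apex $t_i$.
For $1\le i\le5$, join the last rim vertex of $F_i$ to the first rim vertex of
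$F_{i+1}$ by a new path $L_i$ with $m$ edges, called a \emph{link}.
Denote the resulting graph by $G_{n,m}$.  Let $u$ be the first rim vertex of
$F_1$, let $v$ be the last rim vertex of $F_6$, and let
\[
\Delta:=\Pbb_p[u\lra v]-\Pbb_p[u\lra v'].
\]
The graph $G_{n,m}$ is simple, connected and planar, see Figure~\ref{f:G}.
It has $3+6n+5(m-1)$ vertices and $6(2n-1)+5m$ edges.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (a) at (3,1.6);
\coordinate (b) at (6,-2.3);
\coordinate (c) at (6,-1.1);
\foreach \x/\ap in {0/a,2/b,4/c,6/a,8/c,10/b}{
  \draw[thick] (\x-0.5,0) -- (\x+0.5,0);
  \foreach \dx in {-0.5,0,0.5}{
    \draw[blue] (\x+\dx,0) -- (\ap);
    \fill (\x+\dx,0) circle (1.7pt);
  }
}
\foreach \x in {0,2,4,6,8}{
  \draw[red,very thick,dashed] (\x+0.56,0) -- (\x+1.44,0);
}
\foreach \ap in {a,b,c}{
  \node[circle,draw,fill=gray!25,inner sep=0pt,minimum size=5.5mm]
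    at (\ap) {$\ap$};
}
\node at (-0.8,0) {$u$};     \node at (10.8,0) {$v$};
\node at (0,-0.33) {$F_1$};  \node at (2,0.3) {$F_2$};
\node at (4,0.3) {$F_3$};    \node at (6,-0.33) {$F_4$};
\node at (8,0.3) {$F_5$};    \node at (10,0.3) {$F_6$};
\end{tikzpicture}
\caption{The graph $G_{n,m}$ for $n=3$.  Each dashed link has $m$ edges.}
\label{f:G}
\end{figure}

\section{From two levels to one}\label{s:one}

\subsection{A signed count}\label{ss:sign}
Consider a multigraph with edge set $W$ and two distinct \emph{terminal}
vertices.  For $\om\subseteq W$, let $\chi(\om)=1$ if $\om$ connects the
terminals, and $\chi(\om)=0$ otherwise.  Define
\[
d(W):=\sum_{\om\subseteq W}(-1)^{|W\smallsetminus\om|}\,\chi(\om).
\]
In network reliability this is known as the \emph{signed domination},
cf.~\cite{SC}.  A single edge joining the terminals has $d=1$, and there are
three standard rules:

\begin{enumerate}
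\item[(i)] \emph{If some edge lies on no self-avoiding path between the
terminals, then $d=0$.}  Indeed, toggling this edge reverses the sign and
preserves~$\chi$.

\item[(ii)] \emph{Suppressing a nonterminal vertex of degree two
preserves~$d$.}  Its two edges act as a present edge in one state, of
sign~$+1$, and as an absent edge in three states, of total sign~$-1$.

\item[(iii)] \emph{Merging two parallel edges multiplies $d$ by~$-1$.}
They act as a present edge in three states, of total sign~$-1$, and as an
absent edge in one state, of sign~$+1$.
\end{enumerate}

Let $H$ be the graph on $\{z_0,\ldots,z_6\}\cup T$, with terminals $z_0$ and
$z_6$, made of the six triangles
\[
e_i:=z_{i-1}z_i, \qquad f_i:=z_{i-1}t_i, \qquad g_i:=t_iz_i \qquad (i\in[6]).
\]
For $S\subseteq[6]$, let $W_S$ be the trail from $z_0$ to $z_6$ which uses
$f_i,g_i$ for $i\in S$, and $e_i$ for $i\notin S$.

\begin{lemma}\label{l:sign}
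We have $d(W_{[6]})=-1$, and $|d(W_S)|\le1$ for all $S\subseteq[6]$.
\end{lemma}

\begin{proof}
Suppress $z_1,\ldots,z_5$.  The trail $W_{[6]}$ becomes
$z_0,a,b,c,a,c,b,z_6$.  Merge the two edges $ac$, merge the two edges $bc$,
suppress~$c$, and merge the two edges $ab$.  After these three merges we have
the path $z_0,a,b,z_6$, so $d(W_{[6]})=(-1)^3$.

For general $S$, suppress $z_1,\ldots,z_5$ and merge all parallel edges.
Unless (i) applies, what remains is either a path from $z_0$ to $z_6$, or the
triangle $abc$ with $z_0$ and $z_6$ attached by pendant edges to different
corners.  Both reduce to a single edge by (ii) and~(iii).
\end{proof}

\subsection{Long link lemma}
For long links, the numbers $d(W_S)$ give the leading term of the gap.

\begin{lemma}\label{l:link}
We have $\bigl|\Delta-\ve^5(1-\ve)^5D\bigr|\le 80\,\ve^6$, where
\[
D:=\sum_{S\subseteq[6]}\ka^{|S|}\,r^{6-|S|}\,d(W_S).
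\]
\end{lemma}

\subsection{Proof of Lemma~\ref{l:link}}
Contract the posts, so that the two levels share the vertices $a,b,c$.
Treat each copy of a link as a single edge, open with probability~$\ve$.
Neither step changes the events $u\lra v$ and $u\lra v'$.  We split $\Delta$
according to the states of the links.

Suppose that some link is closed on both levels, and take the first such link.
The parts of the graph before and after it meet only at $a,b,c$.  Exchanging
the two levels in the latter part is a measure-preserving involution which
interchanges the events $u\lra v$ and $u\lra v'$.  These configurations
therefore contribute zero to~$\Delta$.  Among the others, those in which some
link is open on both levels have total probability at most
$5\ve^2(2\ve)^4=80\,\ve^6$.

We are left with configurations in which each $L_i$ is open on exactly one
level $\si_i\in\{\pm1\}$, where $+1$ stands for $G$ and $-1$ for~$G'$.  Every
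choice of $\si_1,\ldots,\si_5$ has probability $\ve^5(1-\ve)^5$.  Delete the
closed copy of $L_i$, and contract the open copy to a vertex~$z_i$.  Put
$\si_0:=1$ and $z_0:=u$.  Introduce one more sign $\si_6$, and put $z_6:=v$ if
$\si_6=1$, and $z_6:=v'$ if $\si_6=-1$.  Writing $\P_\si$ for percolation on
the resulting graph, we need to show that
\begin{equation}\label{e:goal}
\sum_{\si_1,\ldots,\si_6}\si_6\,\P_\si[z_0\lra z_6] \,=\, D.
\end{equation}

This graph is the union of six edge-disjoint pieces $F_i\cup F_i'$.  In the
$i$-th piece, only the vertices $z_{i-1},z_i,t_i$ are terminals or belong to
other pieces.  We record how they are connected inside the piece by a set
$\om_i\subseteq\{e_i,f_i,g_i\}$.  Include $f_i$ if $z_{i-1}\lra t_i$, include
$g_i$ if $z_i\lra t_i$, and include $e_i$ if $z_{i-1}$ and $z_i$ are connected
to each other but not to~$t_i$.  The sets $\om_i$ are independent, and
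$z_0\lra z_6$ if and only if the subgraph $\om:=\om_1\cup\cdots\cup\om_6$ of
$H$ has $\chi(\om)=1$.

The law of $\om_i$ depends only on the product $\si_{i-1}\si_i$.  Call it
$\mu_i^+$ or $\mu_i^-$ accordingly.
\begin{itemize}
\item[$\circ$] Under $\mu_i^+$, the vertices $z_{i-1},z_i$ lie in the same copy
of the fan.  The other copy hangs from $t_i$ and plays no role.  Thus the
indicators of $f_i,g_i$ have the joint law of $(X,Y)$, and $\om_i=\{e_i\}$
with probability~$r$.
\item[$\circ$] Under $\mu_i^-$, they lie in different copies, which meet only
at~$t_i$.  Thus the indicators of $f_i,g_i$ are \emph{independent}, with the
laws of $X$ and $Y$, and $e_i$ never occurs.
\end{itemize}
Since the marginals of $f_i$ and $g_i$ agree, and both laws have total
mass~$1$, their difference is
\[
\begin{array}{c|ccccc}
\om_i & \{f_i,g_i\} & \{f_i\} & \{g_i\} & \{e_i\} & \varnothing\\ \hline
\rule{0pt}{2.6ex}\mu_i^+-\mu_i^- & \ka & -\ka & -\ka & r & \ka-r
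\end{array}
\]
In other words, $\mu_i^+-\mu_i^-=\ka\,s_{\{f_i,g_i\}}+r\,s_{\{e_i\}}$, where
$s_W(\om):=(-1)^{|W\smallsetminus\om|}$ for $\om\subseteq W$, and
$s_W(\om):=0$ otherwise.

Finally, the six signs $\si_{i-1}\si_i$ range freely over $\{\pm1\}^6$, and
their product is~$\si_6$.  Hence the left side of~\eqref{e:goal} equals
\begin{equation}\label{e:expand}
\sum_{\om}\chi(\om)\prod_{i=1}^6\bigl(\mu_i^+-\mu_i^-\bigr)(\om_i)
\,=\,\sum_{S\subseteq[6]}\ka^{|S|}\,r^{6-|S|}\sum_\om\chi(\om)\,s_{W_S}(\om)
\,=\,D,
\end{equation}
where $\om$ runs over all sets of edges of~$H$.  This proves the lemma. \qed

\section{The counterexample}\label{s:dis}

\subsection{Large fans}
The term $S=[6]$ dominates $D$ once $\ka/r$ is large.  The following estimate,
proved in Section~\ref{s:fan}, shows that this happens for large~$n$.

\begin{lemma}\label{l:fan}
We have $\ka\ge npq\,r$.
\end{lemma}

\subsection{Proof of Theorem~\ref{t:main}}
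Take $G=G_{n,m}$, where $n\ge 9/(pq)$ and $m$ is so large that $\ve\le r^6$.
Then $\ka\ge9r$ by Lemma~\ref{l:fan}, and Lemma~\ref{l:sign} gives
\[
D\,\le\,(\ka+r)^6-2\ka^6\,\le\,\bigl(10^6-2\cdot9^6\bigr)(\ka/9)^6
\,\le\,-62882\,r^6\,\le\,-62882\,\ve.
\]
Since $\ve\le r\le pq<\frac12$, Lemma~\ref{l:link} yields
\[
\Delta\,\le\,\bigl(80-\tfrac{62882}{32}\bigr)\,\ve^6\,<\,0.
\]

For $p=\frac12$, take $n=36$, so that $r=2^{-71}$, and $m=6\cdot71=426$.
This graph has $2344$ vertices and $2556$ edges.  To get the second pair of
numbers, take any simple connected planar graph with $4879$ vertices and
$11886$ edges; one exists since $4878\le11886\le3\cdot4879-6$.  Identify one of
its vertices with~$u$.  On each level the new part hangs from a cut vertex, so
$\Delta$ is unchanged.  The result is simple, connected and planar, with
$7222$ vertices and $14442$ edges. \qed

\begin{rem}
The constants were chosen to keep the proof short, and our graph is not the
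smallest known.  A computer-assisted counterexample with $82$ vertices is
reported in \cite[Remark~4.2]{GPZ}.
\end{rem}

\section{Proof of Lemma~\ref{l:fan}}\label{s:fan}

For $1\le k\le n$, let $B_k$ be the event that $ty_k$ is the last open spoke
and the rim is open from $y_k$ to~$y_n$.  Then $Y=\sum_k\one[B_k]$ and
$\P[B_k]=p\,(pq)^{n-k}$.

Let $X_k$ be the indicator that $y_1$ is connected to $t$ or to~$y_k$.
It depends only on the edges incident to $y_1,\ldots,y_{k-1}$, so it is
independent of~$B_k$.  As $X=X_k$ on $B_k$, we get
\[
\ka\,=\,\sum_{k=1}^n\P[B_k]\;\E[X_k-X].
\]
We always have $X_k\ge X$.  Moreover, $X_k-X=1$ when the open cluster of $y_1$
is exactly $\{y_1,\ldots,y_k\}$, which has probability at least
$p^{k-1}q^{k+1}$.  So each of the $n$ terms is at least
$p^nq^{n+1}=pq\,r$. \qed

\section{Final remarks}\label{s:fin}

\subsection{Sources of the construction}
The six triangles of $H$ are the hyperedges of Hollom's example
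\cite[Claim~5.1]{Hol}, and the identity $d(W_{[6]})=-1$ takes the place of his
count $\frac{12}{64}-\frac{13}{64}$.  The fan, and the discovery that
$\ka/r\to\infty$ for it, are due to Gladkov, Pak and Zimin.
Lemma~\ref{l:fan} is a cruder substitute for their exact formulas
in~\cite[\S5]{GPZ}.  Conditioning on the number of open copies of an edge goes
back to Linusson~\cite{Lin}, and is combined with the mirror argument and a
limit in~\cite{HKN}.  What we add is the use of long links, and the resulting
expansion of the gap in signed dominations.

\subsection{Other values of $p$}
The conjecture for any one value of $p$ is equivalent to the conjecture for all
values~\cite{RS}, so its failure at every $p$ was already known.
The proof above treats all $p$ at once, with one family of planar graphs.

\subsection{Other models}
We have considered only a fixed set of posts.  The passage to random posts is
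described in \cite[\S6]{GPZ}.  Ayyer, Linusson and Ravichandran~\cite{ALR}
extended the counterexample of~\cite{GPZ} to random cluster measures with
cluster weight between $0.56$ and~$1.43$.

\end{document}
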